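\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tM}{\widetilde M}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A SHORT PROOF OF EXISTENCE AND COMPACTNESS\\
FOR PRESCRIBED CURVATURES ON THE\\ THREE DIMENSIONAL HALF SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. - We give short proofs of the two theorems of Djadli, Malchiodi and Ould Ahmedou on prescribing the scalar and boundary mean curvature of the half three sphere. The a priori estimates come from an analysis of the highest bubble. The degree is computed by adding a constant forcing term, which makes the equations for the concentration rates linear. We also correct a sign and the dependence of a constant in the original statement.

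\section{Introduction}

Let $X=\{P\in S^3:P_4\ge0\}$ carry the standard metric $g_0$. Let $\Sigma$ be its boundary and $\nu$ the outer normal, and put $L=-8\Delta+6$. The metric $v^4g_0$ has scalar curvature $K$ and boundary mean curvature $H$ exactly when $v>0$ solves
\begin{equation}\label{eq:P}
Lv=Kv^5\ \text{ in }X,\qquad 2\,\pa_\nu v=Hv^3\ \text{ on }\Sigma .
\end{equation}
Throughout, $K$ is positive and $H$ may change sign.

Problems of this type go back to Cherrier \cite{Ch}. Han and Li \cite{HL1,HL2} studied constant curvatures on manifolds with boundary, and Li \cite{L3} studied \eqref{eq:P} with $H=0$. For general $K$ and $H$ the main results are the two theorems below, due to Djadli, Malchiodi and Ould Ahmedou \cite{DMO}. Our purpose is to simplify their proofs.

Define on $\Sigma$
\[
\theta=\frac\pi2-\arctan\Big(H\sqrt{6/K}\Big),\qquad
\varphi=4\pi\sqrt{6/K}\;\theta,\qquad \psi=1-\frac{H\varphi}{4\pi}.
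\]

\begin{thm}\label{t:1}
Let $K\in C^1(X)$ be positive and let $H\in C^2(\Sigma)$. If $\varphi$ attains its minimum at a point $q$ with $\pa_\nu K(q)<0$, then \eqref{eq:P} has a positive solution.
\end{thm}

For a set $S=\{q^1,\dots,q^N\}\subset\Sigma$ with $N\ge1$, let $\rho(S)$ be the least eigenvalue of the matrix
\[
M_{jj}=\frac{\psi\,\pa_\nu K}{K^{3/2}}(q^j),\qquad
M_{jl}=-\frac{8}{K(q^j)^{1/4}K(q^l)^{1/4}\,|q^j-q^l|}\quad(j\ne l),
\]
where $|\cdot|$ is the norm of $\R^4$. This is the matrix of \cite{DMO}, whose Green's function is $G_q=\sqrt2/|\cdot-q|$.

Let $\cF$ be the set of critical points of $\varphi$. Let $\cA$ be the set of pairs $(K,H)\in C^2(X)\times C^2(\Sigma)$ such that $K>0$, $\varphi$ is a Morse function, and $\rho(S)\neq0$ for every nonempty $S\subset\cF$. We shall see that $\psi>0$. Hence the last condition includes $\pa_\nu K\ne0$ on $\cF$, and $\rho(S)>0$ forces $\pa_\nu K>0$ on $S$. With $m(\varphi,q)$ the Morse index, set
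\begin{align}
\operatorname{Index}(K,H)&=-1+\sum_{\emptyset\ne S\subset\cF,\ \rho(S)>0}(-1)^{|S|-1+\sum_{q\in S}(2-m(\varphi,q))},\label{eq:ind}\\
\kappa(K,H)&=\inf\Big\{|\rho(S)|+\sum_{q\in S}|\n\varphi(q)|\ :\ \emptyset\ne S\subset\Sigma,\ S\text{ finite}\Big\}.\nonumber
\end{align}
Since $\rho(S)\to-\infty$ when two points of $S$ approach each other, $\kappa>0$ on $\cA$.

\begin{thm}\label{t:2}
Let $(K,H)\in\cA$ and $\alpha\in(0,1)$. There is $R$ such that every positive solution of \eqref{eq:P} satisfies
\[
1/R\le v\le R,\qquad \|v\|_{C^{2,\alpha}(X)}\le R .
\]
The constant $R$ depends only on $\alpha$, positive lower bounds for $K$ and $\kappa(K,H)$, upper bounds for $\|K\|_{C^1}$ and $\|H\|_{C^2}$, and a modulus of continuity of $\n K$. The total Leray--Schauder degree of the positive solutions is $\operatorname{Index}(K,H)$. In particular, a solution exists if $\operatorname{Index}(K,H)\neq0$.
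\end{thm}

\begin{rem}\label{r:diff}
Theorem \ref{t:2} differs in two places from the statement in the arXiv version of \cite{DMO}. There the exponent in \eqref{eq:ind} has $|S|$ in place of $|S|-1$. Also, $R$ is said there to depend only on $\alpha$, $\min K$, $\|K\|_{C^1}$, $\|H\|_{C^2}$ and the least value of $|\rho(S)|$ over $S\subset\cF$ with $|S|\ge2$. Both assertions are false as printed: see Remarks \ref{r:sign} and \ref{r:dep}.
\end{rem}

The proofs in \cite{DMO} use subcritical approximation and the theory of isolated simple blow ups from \cite{HL1,L1}. The degree is then found, on the model of \cite{SZ,L2}, by a finite dimensional reduction, a homotopy to $H=0$, and a second homotopy to a function $K$ with no solutions. Later Zhang \cite{Z} obtained the decomposition of solutions into separated bubbles by moving spheres. We use none of these results. Three observations replace them.

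First, the blow up analysis is needed only at a bubble whose height is comparable to $\max v$. A neighbouring bubble cannot be much higher, so its tail would be detected by the Pohozaev identity. One rescaling then excludes both clusters and interior blow ups.

Second, we keep the critical exponent and add a constant $6t\ge0$ to the right-hand side of the equation. For $t>0$ solutions are bounded, and for large $t$ there are none, so the total degree is zero. As $t\to0$, the concentration rates solve a linear system, which has a positive solution exactly when $\rho(S)>0$.

Third, Theorem \ref{t:1} needs only two test functions.

Several ingredients are borrowed. The selection of points and the use of the Pohozaev identity are Schoen's (see \cite{SZ,L1}). The stopping radius in Section \ref{s:5} is a form of Druet's range of influence \cite{D}, and barriers with a displaced pole appear in \cite{Z}. Forcing terms are a classical way to show that a degree vanishes \cite{FLN}, and concentration under a small forcing term was studied by Rey \cite{R}. We have not seen them used to derive a formula like \eqref{eq:ind}. The role of $\rho$ and the coordinates near sums of bubbles come from Bahri \cite{B}. Lemma \ref{l:nd} is known from \cite{HL2}. The interior test function is that of Escobar and Schoen \cite{ES}; for $H=0$, a related alternative proof of Theorem \ref{t:1} is indicated in a remark of \cite{DMO}.

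Section \ref{s:2} fixes the setting and Section \ref{s:3} describes the bubbles. Sections \ref{s:4} and \ref{s:5} contain the blow up analysis. Theorems \ref{t:1} and \ref{t:2} are proved in Sections \ref{s:6} and \ref{s:7}.

\section{Some preliminaries}\label{s:2}

We give $H^1(X)$ the scalar product $\langle u,w\rangle=\int_X(8\n u\cdot\n w+6uw)$, with norm $\|\cdot\|$. Define $\Xi(g_1,g_2)$ by $\langle\Xi(g_1,g_2),w\rangle=\int_Xg_1w+\int_\Sigma g_2w$. The operator $\Xi$ is bounded from $L^{6/5}(X)\times L^{4/3}(\Sigma)$ to $H^1(X)$, and its kernel is positive and at most $C/|P-P'|$. Put
\[
\Phi(v)=\Xi(Kv_+^5,4Hv_+^3),\qquad F(v)=v-\Phi(v),\qquad
J(v)=\frac12\|v\|^2-\frac16\int_XKv_+^6-\int_\Sigma Hv_+^4 .
\]
Then $F=\n J$. The map $\Phi$ is compact on the Banach space $Y=H^1(X)\cap C(X)$, in which all degrees are taken.

For a constant $t\ge0$, the nonzero solutions of $F(v)=t$ in $Y$ are the positive solutions of
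\begin{equation}\label{eq:Pt}
Lv=Kv^5+6t\ \text{ in }X,\qquad 2\,\pa_\nu v=Hv^3\ \text{ on }\Sigma .
\end{equation}
To see this, test with $v_-$ and apply the strong maximum principle and Hopf's lemma.

The constants $c,C>0$ below are uniform for $(K,H)$ in compact subsets of $C^1\times C^1$ on which $K>0$. We write $A\asymp B$ if $cB\le A\le CB$, and we fix $\Lambda>\max|H|$.

\begin{lem}\label{l:t}
If $v>0$ solves \eqref{eq:Pt}, then $t\le C$ and $v\ge ct$.
\end{lem}

\begin{proof}
We have $LP_4=30P_4$ and $\pa_\nu P_4=-1$. Therefore $\int_XP_4(Kv^5+6t)\le30\int_XP_4v$, and $Kv^5\ge30v-C$ gives $t\le C$. For small $c$, the function $w=ct(1+P_4)$ satisfies $Lw\le6t$ and $2\pa_\nu w\le-\Lambda w^3$. Hence $w-v$ has no positive maximum.
\end{proof}

The \emph{chart at} $q\in\Sigma$ is the stereographic parametrization
\[
x\mapsto\Theta(x)^2\big(x+(1-|x|^2/4)\,q\big),\qquad\Theta(x)=(1+|x|^2/4)^{-1/2},
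\]
defined on the closed half space $\R^3_+=\{x_3\ge0\}\subset q^\perp$. In it $g_0=\Theta^4dx^2$, and the images of $x$ and $y$ are at distance $\Theta(x)\Theta(y)|x-y|$ in $\R^4$. Each point of $X$ has $|x|\le2$ in the chart at a nearest boundary point. The function $u=\Theta v$ satisfies $\|v\|^2=8\int|\n u|^2$, and \eqref{eq:Pt} becomes
\begin{equation}\label{eq:flat}
-8\Delta u=Ku^5+6t\Theta^5\ \text{ in }\R^3_+,\qquad-2\,\pa_3u=Hu^3\ \text{ on }\pa\R^3_+ .
\end{equation}
We write $B_r(P)$ for closed balls of $X$, and $B_r^+(x)$ for closed Euclidean balls intersected with $\R^3_+$.

Besides linear elliptic estimates, the mountain pass lemma and the basic properties of the degree, we use the following results.

\medskip\noindent{\bf (A)} \cite{CGS,LZ} For constants $K>0$ and $H$, put
\[
\om^\circ(y)=\big(K/24+|y|^2\big)^{-1/2},\qquad\om(y)=\big(K/24+|y+\tfrac H2e_3|^2\big)^{-1/2}.
\]
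The positive solutions of $-8\Delta u=Ku^5$ in $\R^3$ are the functions $a^{-1}\om^\circ((y-y_0)/a^2)$, with $a>0$ and $y_0\in\R^3$. The positive solutions in $\R^3_+$ with $-2\pa_3u=Hu^3$ are the functions $a^{-1}\om((y-y_0)/a^2)$, with $a>0$ and $y_0\in\pa\R^3_+$. Finite energy weak solutions of these problems, and of \eqref{eq:P}, are classical \cite{Ch}.

\medskip\noindent{\bf (B)} (Linear Harnack inequality; see \cite[Appendix A]{HL1}.) Let $r\le1$. Suppose $w>0$ satisfies $|Lw|\le Cr^{-2}w$ in $B_{2r}(P)$ and $|\pa_\nu w|\le Cr^{-1}w$ on $\Sigma\cap B_{2r}(P)$. Then $\max_{B_r(P)}w\le C'\min_{B_r(P)}w$. By Lemma \ref{l:t}, this applies to a solution of \eqref{eq:Pt} whenever $v\le Cr^{-1/2}$ on $B_{2r}(P)$.

\medskip\noindent{\bf (C)} \cite{So} If a bounded sequence $u_i$ in $D^{1,2}(\R^3)$ does not tend to $0$ in $L^6$, then a subsequence of suitable rescalings $a_iu_i(x_i+a_i^2\,\cdot)$ has a nonzero weak limit.

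\section{Study of the bubbles}\label{s:3}

In this section $K>0$ and $H$ are constants, and $I(u)=4\int|\n u|^2-\frac K6\int u_+^6-H\int_\pa u_+^4$. Integrating first in $(y_1,y_2)$ and then in $y_3$, we find
\begin{equation}\label{eq:int}
\int_{\R^3_+}\om^6=2\pi\Big(\frac6K\Big)^{3/2}(\theta-\sin\theta\cos\theta),\qquad
\int_{\pa\R^3_+}\om^4=\frac{24\pi}K\sin^2\theta,\qquad
\int_{\R^3_+}y_3\,\om^6=\frac{6\pi\psi}K .
\end{equation}
In particular $\psi>0$. Since $I(\om)=\frac K3\int\om^6+H\int_\pa\om^4$, we also get
\begin{equation}\label{eq:en}
I(\om)=\varphi,\qquad\frac{\pa\varphi}{\pa K}=-\frac16\int\om^6,\qquad\frac{\pa\varphi}{\pa H}=-\int_\pa\om^4 .
\end{equation}
On the whole space, $I(\om^\circ)=4\pi^2\sqrt{6/K}>\varphi$. Both bubbles behave like $1/|y|$ at infinity, so the divergence theorem gives
\begin{equation}\label{eq:flux}
K\int_{\R^3_+}\om^5+4H\int_{\pa\R^3_+}\om^3=16\pi,\qquad K\int_{\R^3}(\om^\circ)^5=32\pi .
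\end{equation}

Give $D^{1,2}(\R^3_+)$ the scalar product $8\int\n\zeta\cdot\n\zeta'$. Let $T$ be the compact symmetric operator with quadratic form $5K\int\om^4\zeta^2+12H\int_\pa\om^2\zeta^2$.

\begin{lem}\label{l:nd}
The operator $\mathrm{Id}-T$ has exactly one negative eigenvalue. Its kernel is spanned by $\zeta_0=-\om-2y\cdot\n\om$, $\zeta_1=-\pa_1\om$ and $\zeta_2=-\pa_2\om$.
\end{lem}

\begin{proof}
The metric $\frac K6\om^4dy^2$ is that of a cap of radius $\theta$ in $S^3$. For $\zeta=\om f$, the quadratic form of $\mathrm{Id}-T$ is a positive multiple of
\[
\int(|\n f|^2-3f^2)-\cot\theta\int_\pa f^2
\]
on this cap. Use polar coordinates with radius $r$, and separate variables in spherical harmonics of degree $l$.

For $l=1$, the positive function $\sin r$ solves the radial equation and the boundary condition $f'(\theta)=\cot\theta\,f(\theta)$. So the form is nonnegative for $l=1$, with a three dimensional kernel, and it is positive for $l\ge2$.

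For $l=0$ the regular solution is $\cos r$, which never satisfies the boundary condition. The index is therefore independent of $\theta$. At $\theta=\pi/2$ it equals $1$, since the radial Neumann eigenvalues are $0,8,\dots$. Finally, the $\zeta_k$ lie in the kernel by dilation and translation invariance.
\end{proof}

We return to variable $K$ and $H$. For $q\in\Sigma$ and small $a>0$, let $U_{q,a}$ be the function on $X$ with $\Theta U_{q,a}=a^{-1}\om(x/a^2)$ in the chart at $q$, where $\om$ is formed with $K(q)$ and $H(q)$. Explicitly,
\begin{equation}\label{eq:U}
U_{q,a}(P)=a\Big[|P-q|^2+a^2H(q)P_4+\frac{a^4}4\Big(\frac{K(q)}{24}+\frac{H(q)^2}4\Big)|P+q|^2\Big]^{-1/2}\asymp\frac a{a^2+|P-q|}.
\end{equation}
It solves \eqref{eq:P} with the constant coefficients $K(q)$ and $H(q)$.

\section{Blow up analysis: preliminary results}\label{s:4}

Here $v>0$ solves \eqref{eq:Pt}, $m=\max v$, and $u=\Theta v$ in some chart.

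\begin{lem}\label{l:bar}
Let $x_0\in\R^3_+$ and $b,r>0$. If $u\ge b/r$ on $\{|x-x_0|=r\}\cap\R^3_+$, then
\[
u(x)\ge\Big(1-\frac{\Lambda b^2}r\Big)\frac b{|x-x_0|}\qquad\text{for }|x-x_0|\ge r .
\]
\end{lem}

\begin{proof}
Put $\eta=\Lambda b^2/(2r)$; we may assume $\eta<1/2$. Let $p=x_0+\eta re_3$ and $w=(1-\eta)b/|x-p|$. Outside the ball, $w$ is harmonic and tends to $0$ at infinity, and $w\le u$ on the sphere. On $\pa\R^3_+$ we have $-2\pa_3w\le-\Lambda w^3$, because $2p_3\ge\Lambda b^2$.

If the subharmonic function $w-u$ were positive somewhere outside the ball, it would have a positive maximum on $\pa\R^3_+$. At that point $2\pa_3(w-u)\ge\Lambda(w^3-u^3)>0$, which is impossible. Thus $u\ge w$, and we conclude from $|x-p|\le(1+\eta)|x-x_0|$.
\end{proof}

\begin{lem}\label{l:har}
{\rm(i)} Let $r\le1$ and $\mu=\max_{B_{2r}(P)}v$. If $\max_{B_r(P)}v\ge r^{-1/2}$, then
\[
v(P')\ge\frac c{\mu\,(r+|P'-P|)}\qquad\text{for all }P'\in X .
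\]
{\rm(ii)} For every $P\in X$ we have $v\le Cv(P)$ on the ball with centre $P$ and radius $c\min\{1,(m\,v(P))^{-1}\}$.
\end{lem}

\begin{proof}
(i) Let $Q$ maximize $(2r-\operatorname{dist}(\cdot,P))^{1/2}v$ on $B_{2r}(P)$. The maximum is at least $1$. So, with $r'=v(Q)^{-2}/4\le r/2$, we have $v\le\sqrt2\,v(Q)$ on $B_{2r'}(Q)$. By (B), $v\ge cv(Q)$ on $B_{r'}(Q)$. In the chart at a boundary point nearest to $Q$, apply Lemma \ref{l:bar} with radius $r'$ and $b=c'r'v(Q)$. Since $\Lambda b^2/r'=\Lambda c'^2/4$, a small $c'$ gives
\[
v(P')\ge\frac{c}{v(Q)\,(r'+|P'-Q|)}\qquad\text{on }X .
\]
This implies the claim.

(ii) Take $r=\min\{1,c/(2mv(P))\}$, with $c$ as in (i). The conclusion of (i) fails at $P'=P$. Hence $v\le r^{-1/2}$ on $B_r(P)$, and (B) applies on $B_{r/2}(P)$.
\end{proof}

We also need the Pohozaev identity. Suppose that $x_0\in\pa\R^3_+$ or that $s\le(x_0)_3$, and put $\hat x=x-x_0$. Let $\Gamma_s$ and $\Gamma_s'$ be the spherical and flat parts of the boundary of $B_s^+(x_0)$; the terms on $\Gamma_s'$ are absent in the second case. Multiplying \eqref{eq:flat} by $\hat x\cdot\n u+u/2$ and integrating by parts gives
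\begin{equation}\label{eq:poh}
\begin{split}
8\int_{\Gamma_s}\Big(s(\pa_ru)^2+\frac u2\,\pa_ru-\frac s2|\n u|^2\Big)
&=\frac16\int_{B_s^+}(\hat x\cdot\n K)\,u^6+\int_{\Gamma_s'}(\hat x\cdot\n H)\,u^4\\
&\quad-\frac s6\int_{\Gamma_s}Ku^6-s\int_{\pa\Gamma_s'}Hu^4-6t\int_{B_s^+}\Theta^5\Big(\hat x\cdot\n u+\frac u2\Big).
\end{split}
\end{equation}

\section{Blow up points are separated and at the boundary}\label{s:5}

In this section $(K_i,H_i)\to(K,H)$ in $C^1\times C^1$ with $K>0$. The functions $v_i>0$ solve \eqref{eq:Pt} with data $K_i,H_i,t_i$, and $m_i=\max v_i\to\infty$. We pass to subsequences freely and usually omit the index $i$.

\begin{pro}\label{p:one}
Suppose that $P_i\to q$ and $v_i(P_i)\ge\delta m_i$ for some $\delta>0$. Then $q\in\Sigma$. Moreover, there are boundary points $q_i\to q$ and numbers $a_i\asymp1/m_i$ such that
\begin{itemize}
\item $v_i\le CU_{q_i,a_i}$ on a fixed ball around $q$;
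\item $v_i/U_{q_i,a_i}\to1$ uniformly on $B_{Ra_i^2}(q_i)$, for every $R$.
\end{itemize}
\end{pro}

\begin{proof}
Work in the chart at a boundary point nearest to $q$.

\emph{Step 1: the stopping radius.} The functions $m^{-1}u(P_i+m^{-2}y)$ are at most $1$ and are bounded below at $y=0$. By elliptic estimates and (A), they converge in $C^1_{\rm loc}$ to a bubble. After adjusting centre and scale, we obtain $a\asymp1/m$ and points $x_i$, within $O(a^2)$ of $P_i$, for which one of the following holds, with $\om$ and $\om^\circ$ formed at $q$:
\begin{itemize}
\item \emph{boundary case:} $x_i\in\pa\R^3_+$ and $a\,u(x_i+a^2y)\to\om(y)$;
\item \emph{interior case:} $(x_i)_3/a^2\to\infty$ and $a\,u(x_i+a^2y)\to\om^\circ(y)$.
\end{itemize}
Call the limit $\om^*$, and put $W(x)=a^{-1}\om^*((x-x_i)/a^2)$. Let $\ell=1$ in the boundary case and $\ell=(x_i)_3$ in the interior case. Let $r=r_i$ be the largest number in $(0,\ell]$ such that
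\begin{equation}\label{eq:stop}
u\le2W\qquad\text{on }B_r^+(x_i).
\end{equation}
Then $\e:=a^2/r\to0$, and we may assume $r\to r_\infty\ge0$. It suffices to prove that we are in the boundary case with $r_\infty>0$. Suppose not.

\emph{Step 2: the limit at scale $r$.} The function $h_i(z)=(r/a)\,u(x_i+rz)$ solves
\[
-8\Delta h_i=\e^2Kh_i^5+6\sigma\Theta^5,\qquad-2\pa_3h_i=\e Hh_i^3,\qquad\sigma=tr^3/a ,
\]
where $K,H,\Theta$ are evaluated at $x_i+rz$. Lemma \ref{l:t} and \eqref{eq:stop} give $t\le Ca/r$, so $\sigma$ is bounded.

Let $B$ be the closed unit half ball in the boundary case, and the closed unit ball in the interior case. By \eqref{eq:stop}, $h_i\le C/|z|$ on $B$. On a compact subset of $B\setminus\{0\}$ this means $mu\le C/r$. By Lemma \ref{l:har}(ii), $h_i$ is then bounded on a fixed neighbourhood of that subset, relative to its domain. Elliptic estimates give $h_i\to h$ in $C^1$ on compact subsets of $B\setminus\{0\}$, \emph{including the sphere $|z|=1$}.

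By \eqref{eq:stop}, dominated convergence and \eqref{eq:flux}, the measures $\e^2Kh_i^5\,dz+4\e Hh_i^3\,dz'$ on $B$ converge to $16\pi\delta_0$ in the boundary case. In the interior case the second term is absent and the limit is $32\pi\delta_0$. Also $h_i\to h$ in $L^1(B)$. Hence
\[
h=\frac1{|z|}+b ,
\]
where $b$ is smooth and superharmonic in the open unit ball, after even reflection in the boundary case.

On $|x-x_i|=Ra^2$ and for large $i$, we have $u\ge(1-\eta_R)\,a/(Ra^2)$, where $\eta_R\to0$ as $R\to\infty$. Apply Lemma \ref{l:bar} on this sphere, and let $i\to\infty$ and then $R\to\infty$. We get $h\ge1/|z|$, that is, $b\ge0$.

\emph{Step 3: $b$ vanishes.} Take $x_0=x_i$ and $s=\lambda r$ in \eqref{eq:poh}, multiply by $r/a^2$, and let $i\to\infty$ and then $\lambda\to0$. The left side tends to $-8\pi b(0)$ in the boundary case, and to $-16\pi b(0)$ in the interior case.

On the right side, the third and fourth terms are $O(\e^2\lambda^{-3})$ and $O(\e\lambda^{-2})$. The last term is $O(\sigma\lambda^2)$, after an integration by parts. By \eqref{eq:stop} and dominated convergence, the first two terms tend to
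\[
r_\infty\Big(\frac16\int(y\cdot\n K(q))\,(\om^*)^6+\int_\pa(y\cdot\n H(q))\,(\om^*)^4\Big),
\]
with no boundary integral in the interior case. This is zero. Indeed, either $r_\infty=0$, or we are in the interior case and $\om^*$ is radial. Thus $b(0)=0$, and the strong maximum principle gives $h=1/|z|$ on $B\setminus\{0\}$.

\emph{Step 4: conclusion.} If $r<\ell$ along a subsequence, then equality holds in \eqref{eq:stop} at some point with $|x-x_i|=r$. So $h=2$ somewhere on $|z|=1$, a contradiction. Otherwise $r=\ell$, and by our assumption this can only be the interior case. Then $-e_3$ lies on the boundary of the domain of $h_i$, and the boundary condition gives $\pa_3h(-e_3)=0$. But $\pa_3|z|^{-1}=1$ at $-e_3$.
\end{proof}

\begin{pro}\label{p:dec}
We have $t\le C/m$. Moreover, there are distinct points $q^1,\dots,q^N\in\Sigma$, $N\ge1$, boundary points $q_j\to q^j$ and numbers $a_j\asymp1/m$ such that
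\[
\Big\|v-t-\sum_jU_{q_j,a_j}\Big\|\to0 .
\]
\end{pro}

\begin{proof}
Proposition \ref{p:one}, applied at a maximum point of $v$, gives $\min v\le C/m$. So $t\le C/m$ by Lemma \ref{l:t}. Comparing with Lemma \ref{l:har}(i), we find $\delta\in(0,1)$ such that, for all $r\le1$ and all $P$,
\begin{equation}\label{eq:del}
v<\delta m\ \text{ on }B_{2r}(P)\quad\Longrightarrow\quad v<r^{-1/2}\ \text{ on }B_r(P).
\end{equation}
The compact sets $\{v_i\ge\delta m_i\}$ converge in the Hausdorff distance to a nonempty compact set $S$. By Proposition \ref{p:one}, each point of $S$ lies on $\Sigma$ and is isolated in $S$. Hence $S=\{q^1,\dots,q^N\}$, and that proposition provides a bubble $U_j=U_{q_j,a_j}$ at each $q^j$. Put $V=\sum_jU_j$.

By \eqref{eq:del}, $v$ is locally bounded on $X\setminus S$. On the boundary of a small fixed ball around $q^j$ we have $v\le C/m$. The complement of these balls is connected, so (B) gives $v\le C/m$ there. Thus $v\le CV$ on $X$, and $v/U_j\to1$ on each $B_{Ra_j^2}(q_j)$. Now
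\[
v-t-V=\Xi\Big(Kv^5-\sum_jK(q_j)U_j^5,\ 4Hv^3-4\sum_jH(q_j)U_j^3\Big).
\]
By rescaling and dominated convergence, the two arguments tend to zero in $L^{6/5}(X)$ and $L^{4/3}(\Sigma)$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:6}

This section uses only (A), (C) and the formulas of Section \ref{s:3}. The functional $J$ has a mountain pass structure. Its mountain pass level $c_*$ is positive, and $c_*\le\sup_{\lambda\ge0}J(\lambda V)$ for every positive $V$. Let $p$ be a maximum point of $K$ on $X$, and put $c^\circ=4\pi^2\sqrt{6/K(p)}$.

\begin{lem}\label{l:test}
$c_*<\min\{\varphi(q),c^\circ\}$.
\end{lem}

\begin{proof}
For both families of test functions below, $J(\lambda V)<0$ when $\lambda$ exceeds a fixed constant. So it suffices to expand $J(\lambda V)$ for bounded $\lambda$.

By \eqref{eq:int}, dominated convergence and the symmetry of $\om$,
\[
J(\lambda U_{q,a})=I(\lambda\om)+\lambda^6\pi\,\frac{\psi\,\pa_\nu K}K(q)\,a^2+o(a^2).
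\]
The function $\lambda\mapsto I(\lambda\om)$ attains its maximum $\varphi(q)$ only at $\lambda=1$. Since $\pa_\nu K(q)<0$, we get $c_*<\varphi(q)$. If $p\in\Sigma$, then $\varphi(q)\le\varphi(p)<c^\circ$ and we are done.

Otherwise $\n K(p)=0$. Let $U\asymp a/(a^2+|P-p|)$ be the bubble on the whole of $S^3$ with $LU=K(p)U^5$, centred at $p$. Let $U^*$ be its reflection in $\Sigma$, and put $V=U+U^*$. Then
\[
K(p)\int_{S^3}U^6=3c^\circ,\qquad\e:=K(p)\int_{S^3}U^5U^*\asymp a^2 .
\]
By symmetry and the inequality $(x+y)^6\ge x^6+y^6+6x^5y+6xy^5$,
\[
\|V\|^2=3c^\circ+\e,\qquad K(p)\int_XV^6\ge3c^\circ+6\e .
\]
Moreover $\int_\Sigma V^4=O(a^4)$, and $\int_X(K(p)-K)V^6=o(a^2)$ because $\n K(p)=0$. Hence
\[
J(\lambda V)\le3c^\circ\Big(\frac{\lambda^2}2-\frac{\lambda^6}6\Big)+\e\Big(\frac{\lambda^2}2-\lambda^6\Big)+o(a^2).
\]
The first term attains its maximum $c^\circ$ only at $\lambda=1$, where the second equals $-\e/2$. So $c_*<c^\circ$.
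\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1} concluded]
Let $v_i$ be a Palais--Smale sequence at level $c_*$. The identity
\begin{equation}\label{eq:pos}
J(v)-\frac14\langle F(v),v\rangle=\frac14\|v\|^2+\frac1{12}\int_XKv_+^6
\end{equation}
shows that it is bounded. A nonzero weak limit is a positive solution, so suppose $v_i\rightharpoonup0$. Since $\int_\Sigma v^4\le C\|v\|_{L^6}^3\|v\|$ and $c_*>0$, the sequence does not tend to zero in $L^6$.

Apply (C), after a partition of unity and an even reflection in charts. We obtain rescalings of $v_i$ with a nonzero weak limit $\zeta$, and the scales tend to zero because $v_i\rightharpoonup0$. So $\zeta$ is a nonnegative finite energy solution, on $\R^3$ or on a half space, of the problem with coefficients frozen at some point of $X$. By (A) and Section \ref{s:3}, $I(\zeta)\ge\min\{\varphi(q),c^\circ\}$. On the other hand, \eqref{eq:pos} and weak lower semicontinuity give $c_*\ge I(\zeta)$. This contradicts Lemma \ref{l:test}.
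\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:7}

For $\xi=(q_j,a_j)_{j\le N}$, put $U_j=U_{q_j,a_j}$ and $V=V_\xi=\sum_jU_j$. We call a sequence $(K_i,H_i,\xi,t)$ \emph{admissible} if $(K_i,H_i)\to(K,H)$ in $C^1\times C^1$ with $K>0$, the points $q_j$ tend to distinct points $q^j$, and there is a sequence $s\to0$ with
\[
a_j/s\to\bar a_j>0,\qquad t/s\to\tau\ge0 .
\]
In fixed local coordinates $(q_{j,1},q_{j,2})$ on $\Sigma$, define the \emph{scaled derivatives} $a_j\pa/\pa a_j$ and $a_j^2\,\pa/\pa q_{j,k}$. Applied to $V$, they give functions $Z_{j0}$ and $Z_{jk}$, $k=1,2$. Let $\cZ$ be their span, and let $\Pi^\perp$ be the orthogonal projection onto $\cZ^\perp$.

Let $G_j:D^{1,2}(\R^3_+)\to H^1(X)$ be the isometry $\zeta\mapsto\Theta^{-1}a_j^{-1}\zeta(x/a_j^2)$, in the chart at $q_j$. Along an admissible sequence, $\langle G_j\zeta,G_l\zeta'\rangle\to0$ for $j\ne l$. The following facts are then consequences of \eqref{eq:U}.

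\begin{itemize}
\item[(Z1)] We have $|Z_{jk}|\le CU_j$, and $G_j^{-1}Z_{jk}\to\zeta_k$ in norm and pointwise. Here $\zeta_k$ is as in Lemma \ref{l:nd} at $q^j$, with $\pa_1,\pa_2$ taken along the coordinate vectors. So the Gram matrix of the $Z_{jk}$ has an invertible limit. If $K_i,H_i$ are bounded in $C^2$, the scaled second derivatives of $V$ are bounded in $H^1$.
\item[(Z2)] Let $\xi,\xi'$ be admissible with the same $s$, with $q_j$ and $q_j'$ in the $j$-th of $N$ disjoint closed discs. If $\|V_\xi-V_{\xi'}\|\to0$, then $a_j'/a_j\to1$ and $|q_j'-q_j|/a_j^2\to0$. To see this, apply $G_j^{-1}$ and compare weak limits.
\end{itemize}

Define
\[
\tM_{jj}=\frac{\psi\,\pa_\nu K}K(q_j),\qquad\tM_{jl}=-\frac8{|q_j-q_l|}\quad(j\ne l).
\]
This matrix is congruent to $M$, so its least eigenvalue has the sign of $\rho$. With $a=(a_1,\dots,a_N)$, put
\begin{equation}\label{eq:f}
f_{j0}(\xi)=2\pi a_j\big((\tM a)_j-8t\big),\qquad f_{jk}(\xi)=a_j^2\,\pa_k\varphi(q_j)\quad(k=1,2).
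\end{equation}
Finally, let $A=\mathrm{Id}-\Phi'(t+V)$, and let $A^\perp=\Pi^\perp A$, regarded as an operator on $\cZ^\perp$.

\begin{lem}\label{l:exp}
Along an admissible sequence, $A^\perp$ eventually has a uniformly bounded inverse and exactly $N$ negative eigenvalues. If $v=t+V+w$ with $w\in\cZ^\perp$ and $\|w\|\to0$, then
\begin{align}
\Pi^\perp(F(v)-t)&=A^\perp w+O(s^2)+o(\|w\|),\label{eq:nor}\\
\langle F(v)-t,Z_{jk}\rangle&=f_{jk}(\xi)+o(s^2)+o(\|w\|).\label{eq:tan}
\end{align}
\end{lem}

\begin{proof}
We have $K(t+V)^4-\sum_jK(q^j)U_j^4\to0$ in $L^{3/2}(X)$ and $H(t+V)^2-\sum_jH(q^j)U_j^2\to0$ in $L^2(\Sigma)$. Therefore, in operator norm,
\[
A=\mathrm{Id}-\sum_jG_jT_jG_j^{-1}+o(1),
\]
where $T_j$ is the operator of Lemma \ref{l:nd} at $q^j$. In particular $AZ_{jk}\to0$.

Truncate the spectral expansion of each $T_j$ after finitely many terms, with error at most $\eta$. The images under the $G_j$ of the retained eigenvectors are asymptotically orthonormal. By Lemma \ref{l:nd} and (Z1), $A$ is thus within $N\eta+o(1)$ of a symmetric operator with kernel $\cZ$, with $N$ eigenvalues at most $-\gamma$, and with the rest of its spectrum in $[\gamma,\infty)$. Here $\gamma>0$ does not depend on $\eta$. This proves the first assertion.

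Next, $F(v)-t=E+Aw+O(\|w\|^2)$, where $E=-\Xi(g_1,g_2)$ and
\[
g_1=K(t+V)^5-\sum_jK(q_j)U_j^5,\qquad g_2=4H(t+V)^3-4\sum_jH(q_j)U_j^3 .
\]
Since $\langle Aw,Z_{jk}\rangle=\langle w,AZ_{jk}\rangle=o(\|w\|)$, it remains to estimate $E$.

Let $X_j$ be the set of points of $X$ for which $q_j$ is the nearest centre. On $X_j$ we have $t+\sum_{l\ne j}U_l\le Cs\le C'U_j$ and $|P-q_j|\,U_j\le Cs$. Hence
\[
|g_1|\le CsU_j^4,\qquad|g_2|\le CsU_j^2\qquad\text{on }X_j .
\]
So $\|g_1\|_{L^{6/5}}+\|g_2\|_{L^{4/3}}=O(s^2)$, which gives $\|E\|=O(s^2)$ and \eqref{eq:nor}.

Outside $X_j$ we have $Z_{jk}=O(s)$, so that region contributes $O(s^3)$ to $\langle E,Z_{jk}\rangle$. In $X_j$ we rescale by $a_j^2$ and divide by $s^2$. The integrands are then dominated by $C\om^5$ and $C\om^3$. With $b_j=t+\sum_{l\ne j}a_l/|q_j-q_l|$, dominated convergence gives
\begin{align*}
-\langle E,Z_{jk}\rangle&=a_j^2\Big(\int(y\cdot\n K)\,\om^5\zeta_k+4\int_\pa(y\cdot\n H)\,\om^3\zeta_k\Big)\\
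&\quad+a_jb_j\Big(5K\int\om^4\zeta_k+12H\int_\pa\om^2\zeta_k\Big)+o(s^2),
\end{align*}
where all coefficients are evaluated at $q^j$.

Let $k=0$. We have $\om^5\zeta_0=-\frac13\operatorname{div}(y\,\om^6)$, and the term in $\n H$ vanishes by symmetry. So, by \eqref{eq:int}, the first bracket equals $-2\pi\psi\,\pa_\nu K/K$. Integration by parts gives $5\int\om^4\zeta_0=\int\om^5$ and $3\int_\pa\om^2\zeta_0=\int_\pa\om^3$. So, by \eqref{eq:flux}, the second bracket equals $16\pi$.

Let $k=1,2$. The second bracket vanishes by symmetry. The first equals $\frac16\pa_kK\int\om^6+\pa_kH\int_\pa\om^4$, which is $-\pa_k\varphi$ by \eqref{eq:en}. This proves \eqref{eq:tan}.
\end{proof}

We write $\one=(1,\dots,1)$.

\begin{pro}\label{p:nec}
Let $v_i$ be a blowing up sequence as in Section \ref{s:5}. Along a subsequence, $v=t+V_\xi+w$, where $(\xi,t)$ is admissible with $s=1/m$, $w\in\cZ^\perp$ and $\|w\|=O(s^2)$. The set $S=\{q^1,\dots,q^N\}$ consists of critical points of $\varphi$, and
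\[
\tM(S)\,\bar a=8\tau\one .
\]
Moreover, $\rho(S)=0$ if $\tau=0$, and $\rho(S)>0$ if $\tau>0$.
\end{pro}

\begin{proof}
Start from the parameters of Proposition \ref{p:dec}. Minimize $\|v-t-V_{\xi'}\|$ over $|q_j'-q_j|\le a_j^2$ and $\frac12\le a_j'/a_j\le2$. By (Z2) the minimizer is interior, so the remainder $w$ lies in $\cZ^\perp$. Since $F(v)=t$, \eqref{eq:nor} gives $\|w\|=O(s^2)$. Then \eqref{eq:tan} gives $f_{jk}=o(s^2)$. In the limit these are the stated equations.

The off-diagonal entries of $\tM$ are negative. Hence its least eigenvalue $\tilde\rho$ has an eigenvector $e\ne0$ with nonnegative entries. The identity $\tilde\rho\;e\cdot\bar a=8\tau\,e\cdot\one$ proves the last assertion.
\end{proof}

Now fix $(K,H)\in\cA$ and $S=\{q^1,\dots,q^N\}\subset\cF$ with $\rho(S)>0$. The vector $a^*=8\tM(S)^{-1}\one$ has positive entries. Indeed, pairing $\tM a^*=8\one$ with the negative part $a^*_-$ gives $a^*_-\cdot\tM a^*_-\le0$. So $a^*\ge0$, and then $\tM_{jj}a_j^*\ge8$.

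Choose open discs around the points of $\cF$, with disjoint closures. Let $\Omega_t$ be the set of $\xi$ such that $q_j$ is in the disc around $q^j$ and $a_j^*/2<a_j/t<2a_j^*$. Put
\[
\cU_t(S)=\{v\in Y:\ v=t+V_\xi+w,\ \ \xi\in\Omega_t,\ \ w\in\cZ^\perp,\ \ \|w\|<t\}.
\]

\begin{pro}\label{p:deg}
For small $t>0$, the set $\cU_t(S)$ is open. The solutions of $F(v)=t$ in it form a compact set, whose total degree is $(-1)^{N+\sum_jm(\varphi,q^j)}$.
\end{pro}

\begin{proof}
Every sequence with $t\to0$ and $\xi\in\overline\Omega_t$ has a subsequence that is admissible with $s=t$. So the preceding estimates hold uniformly.

\emph{Step 1: coordinates.} Consider the equations $\langle v-t-V_\xi,Z_{jk}(\xi)\rangle=0$ for $\xi$. By (Z1), their scaled Jacobian is minus the Gram matrix plus $O(\|w\|)$. So they determine $\xi$ locally as a $C^1$ function of $v$.

Suppose that $V_\xi+w=V_{\xi'}+w'$ are two representations, with $\xi,\xi'\in\overline\Omega_t$ and $\|w\|,\|w'\|\le t$. By (Z2), the scaled difference $d$ of $\xi$ and $\xi'$ is $o(1)$. Pairing the identity with the $Z_{jk}(\xi)$ gives $|d|\le C(|d|^2+t|d|)$, so $d=0$. Thus $\xi$ and $w$ are $C^1$ functions of $v$, and $\cU_t(S)$ is open. On its boundary, $\xi\in\pa\Omega_t$ or $\|w\|=t$.

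\emph{Step 2: homotopy to a model.} Let $Z^*_{jk}$ be the basis of $\cZ$ dual to $Z_{jk}$. On the closure of $\cU_t(S)$ define
\[
F_0(v)=A^\perp w+\sum_{j,k}f_{jk}(\xi)Z^*_{jk},\qquad F_\lambda=\lambda(F-t)+(1-\lambda)F_0\quad(0\le\lambda\le1).
\]
These maps are compact perturbations of the identity in $Y$.

Consider zeros of $F_\lambda$ as $t\to0$. By \eqref{eq:nor}, $\|w\|=O(t^2)$. By \eqref{eq:tan}, $f_{jk}(\xi)=o(t^2)$. The equations with $k=1,2$ give $q_j\to q^j$, and those with $k=0$ then give $a/t\to a^*$. So for small $t$ there are no zeros on the boundary.

For fixed small $t$, the zeros are also bounded in $Y$. Indeed, the equation $F_\lambda(v)=0$ and the bound on the kernel of $\Xi$ give
\[
|w|\le C\,\Xi(|w|^5,|w|^3)+C_t ,
\]
where only $C_t$ depends on $t$. Split the integrals defining $\Xi$ at distance $r$ from the pole and use H\"older's inequality. For any $r,r'>0$,
\[
\|\Xi(|w|^5,|w|^3)\|_\infty\le C\big(r^2\|w\|_\infty^5+r^{-1/2}\|w\|^5+r'\|w\|_\infty^3+r'^{-1/2}\|w\|^3\big).
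\]
For $r=r'=(\|w\|/\|w\|_\infty)^2$, the right side is $C(\|w\|^4+\|w\|^2)\|w\|_\infty$. This term can be absorbed, since $\|w\|\le t$. Hence $F-t$ and $F_0$ have the same degree on the intersection of $\cU_t(S)$ with a large ball of $Y$.

\emph{Step 3: the model.} The only zero of $F_0$ is given by $w=0$, $q_j=q^j$ and $a=ta^*$. There $F_0$ is differentiable, and its derivative preserves $\cZ^\perp$ and $\cZ$.

On $\cZ^\perp$ the derivative is $A^\perp$. Its eigenfunctions with negative eigenvalue are continuous, so it contributes $(-1)^N$ by Lemma \ref{l:exp}. On $\cZ$ it is the scaled Jacobian of $(f_{jk})$ multiplied by the inverse Gram matrix. By \eqref{eq:f}, this Jacobian is block triangular. Up to positive diagonal factors, its diagonal blocks are the positive definite matrix $\tM(S)$ and the Hessians of $\varphi$ at the $q^j$. It therefore contributes $(-1)^{\sum_jm(\varphi,q^j)}$.
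\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2} concluded]
Suppose there were an unbounded sequence of solutions of \eqref{eq:P}, for pairs $(K_i,H_i)$ obeying the bounds in the statement. A subsequence of the pairs converges in $C^1\times C^1$. Proposition \ref{p:nec}, with $\tau=0$, gives a set $S$ on which the limit pair has $\n\varphi=0$ and $\rho(S)=0$. Then $\kappa(K_i,H_i)\to0$, a contradiction.

So $m=\max v\le C$, and elliptic estimates give the $C^{2,\alpha}$ bound. From $v=\Phi(v)$ we get $m\le C(m^5+m^3)$, so $m\ge c$. Then (B) gives the lower bound on $v$.

Now fix $(K,H)\in\cA$, and let $d$ be the total degree of the positive solutions. Choose an open ball $\mathcal B\subset Y$, centred at $0$, that contains them all. The zero solution has index $1$, because $\Phi'(0)=0$. Hence $\deg(F-t,\mathcal B,0)=1+d$ for small $t\ge0$.

By Proposition \ref{p:dec}, the solutions of $F(v)=t$ are bounded when $t$ stays away from $0$. By Lemma \ref{l:t}, there are none for large $t$. So their total degree is $0$ for every $t>0$.

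As $t\to0$, solutions outside $\mathcal B$ must blow up, since otherwise they would accumulate at a solution of $F(v)=0$ outside $\mathcal B$. In Proposition \ref{p:nec} we then have $\rho(S)\ne0$. So $\tau>0$, $\rho(S)>0$, $a/t\to a^*$ and $\|w\|=O(t^2)$. Thus, for small $t$, every solution outside $\mathcal B$ lies in one of the sets $\cU_t(S)$.

For small $t$ these sets are disjoint from each other and from $\overline{\mathcal B}$, because the elements of $\cU_t(S)$ concentrate in $L^6$ in the discs around the points of $S$ and nowhere else. Additivity of the degree and Proposition \ref{p:deg} give
\[
0=1+d+\sum_{\emptyset\ne S\subset\cF,\ \rho(S)>0}(-1)^{|S|+\sum_{q\in S}m(\varphi,q)} .
\]
That is, $d=\operatorname{Index}(K,H)$.
\end{proof}

We end with the two examples announced in Remark \ref{r:diff}.

\begin{rem}\label{r:sign}
Let $H=0$ and $K=2+P_1(1-P_4)$. Then $\cF=\{\pm e_1\}$, $\pa_\nu K(\pm e_1)=\pm1$ and $(K,0)\in\cA$. The only set with $\rho>0$ is $\{e_1\}$, and $m(\varphi,e_1)=0$. So \eqref{eq:ind} gives $0$, whereas the exponent printed in \cite{DMO} gives $-2$.

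There is no solution in this case. Letting $s\to\infty$ in \eqref{eq:poh}, in the chart at $e_1$, gives the Kazdan--Warner identity $\int_X(\n K\cdot\n P_1)\,v^6=0$. But
\[
\n K\cdot\n P_1=(1-P_1^2)(1-P_4)+P_1^2P_4>0\qquad\text{almost everywhere.}
\]
\end{rem}

\begin{rem}\label{r:dep}
Let $v=U_{q,a}$ be a solution for $(K,H)=(6,0)$, with $\max v$ as large as we wish. Take a cut-off function $\chi$ equal to $1$ near $0$, and put
\[
g=\chi(P_4/\eta)\Big(\frac{P_4^3}{48}-\frac{\eta P_1P_4^2}{16}\Big),\qquad v_\eta=v+v^5g,\qquad K_\eta=\frac{Lv_\eta}{v_\eta^5}.
\]
Then $v_\eta$ solves \eqref{eq:P} for $(K_\eta,0)$. With $v$ fixed, $K_\eta=6-8\Delta g+O(\eta)$ in $C^1$ as $\eta\to0$. So $K_\eta\to6$ uniformly, and for small $\eta$ the norm $\|K_\eta\|_{C^1}$ is at most an absolute constant.

On $\Sigma$ we have $K_\eta=6+\eta P_1$ and $\pa_\nu K_\eta\to1$. Hence $\cF=\{\pm e_1\}$, and the three values of $\rho$ tend to $6^{-3/2}$, $6^{-3/2}$ and $6^{-3/2}-4\cdot6^{-1/2}$. Thus $(K_\eta,0)\in\cA$, and all the quantities listed in \cite{DMO} stay controlled, even if sets with $|S|=1$ are included. Yet $\max v_\eta$ is arbitrarily large.
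\end{rem}

\end{document}
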